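\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\FR}{\mathbf{FR}}
\newcommand{\FRg}{\mathbf{FR}_{\mathrm g}}
\newcommand{\EP}{\mathbf{EP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\supp}{\operatorname{supp}}

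\begin{document}

\title[Forward--reverse Brascamp--Lieb inequalities on groups]{Forward--reverse Brascamp--Lieb inequalities on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the forward--reverse Brascamp--Lieb inequality for homomorphisms of arbitrary locally compact groups, and give necessary and sufficient conditions for its finiteness. This extends the structure theorem of Bennett and Cowling to reverse and inverse inequalities, and removes its hypothesis of commutativity. For abelian groups the constant is a product of four factors and is invariant, up to an explicit constant, under Pontryagin duality. We also obtain the sharp form of the Anantharam--Jog--Nair entropy inequality on locally compact groups.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The inequalities of Brascamp and Lieb \cite{BL} make sense whenever one has a family of homomorphisms of locally compact groups. Bennett and Cowling \cite{BC} analysed them for locally compact abelian (LCA) groups. They showed that the best constant is a product of contributions from a compact connected group, a vector group, a totally disconnected group and a torsion-free discrete group, and they evaluated each of these. On euclidean spaces, the Brascamp--Lieb inequalities are one end of a larger family, the forward--reverse inequalities of Liu, Courtade, Cuff and Verd\'u \cite{LCCV}. Our aim is to treat this whole family on all locally compact groups.

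Groups are locally compact and Hausdorff and carry left Haar measures, and homomorphisms are continuous. We do not assume commutativity, unimodularity or countability.

\begin{defn}
A \emph{datum} $\sigma$ consists of groups $E_1,\dots,E_I$ and $F_1,\dots,F_J$, homomorphisms
\[
\sigma_j:E:=E_1\times\dots\times E_I\to F_j,
\]
and positive exponents $c_1,\dots,c_I$ and $d_1,\dots,d_J$. An \emph{input} $(f,g)$ consists of nonnegative integrable Borel functions $f_i$ on $E_i$ and $g_j$ on $F_j$ such that
\begin{equation}\label{eq:input}
\prod_i f_i(x_i)^{c_i}\le\prod_j g_j(\sigma_j(x))^{d_j}\qquad\forall x\in E.
\end{equation}
We write $R(f,g)$ for the least $M\ge0$ such that
\[
\prod_i\Bigl(\int_{E_i} f_i\Bigr)^{c_i}\le M\prod_j\Bigl(\int_{F_j} g_j\Bigr)^{d_j},
\]
with $R(f,g)=\infty$ if there is none. The \emph{forward--reverse constant} $\FR(\sigma)\in(0,\infty]$ is the supremum of $R(f,g)$ over all inputs.
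\end{defn}

When $I=1$, $c_1=1$ and $d_j=1/p_j$, this is the Brascamp--Lieb constant of \cite{BC} (maps with $p_j=\infty$ may be discarded). When $J=1$ and $d_1=1$, it is the constant in Barthe's reverse inequality \cite{Barthe}, which includes the Pr\'ekopa--Leindler inequality. When one of the $\sigma_j$ is the identity and has exponent $1$, we obtain inverse inequalities of the kind studied by Barthe and Wolff \cite{BW}.

Here is what was known. In the forward case $I=1$, vector groups were treated by Lieb \cite{Lieb} and by Bennett, Carbery, Christ and Tao \cite{BCCT08}. Discrete abelian groups were treated in \cite{BCCT10,CDKSY,Christ}, and compact abelian Lie groups and finite groups by Bennett and Jeong \cite{BJ}. After \cite{BC}, Cowling, Li and Liang \cite{CLL} dealt with compact Lie groups and homogeneous Lie groups. For general $I$, the theory has been developed for \emph{vector data}, that is, data of finite-dimensional real vector spaces. There $\FR$ is equal to the \emph{gaussian constant} $\FRg$, the supremum of $R(f,g)$ over inputs consisting of centred gaussians \cite{LCCV}, and Courtade and Liu \cite{CL} found a finiteness criterion and a duality theorem.

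Our answer involves three conditions. We write $\sigma_{ji}$ for the restriction of $\sigma_j$ to $E_i$. Given subsets $H_i$ of the $E_i$, we write $H$ for their product, and similarly with other letters. The first condition is the \emph{properness condition}.
\begin{itemize}
\item[(P)] Each $\sigma_j$ is open, and the map $(\sigma_{ji})_{j\in S}:E_i\to\prod_{j\in S}F_j$ is proper whenever $1\le i\le I$, $S\subseteq\{1,\dots,J\}$ and $\sum_{j\notin S}d_j<c_i$.
\end{itemize}
When $S$ is empty, properness means that $E_i$ is compact.

A group is \emph{compact-by-abelian} if it is abelian modulo a compact normal subgroup. If such a group $H$ is compactly generated, then modulo a compact normal subgroup it is $\R^a\times\Z^b$, and we set $\gamma(H)=a+b$. The \emph{rank condition} is as follows.
\begin{itemize}
\item[(R)] $\sum_i c_i\,\gamma(H_i)\le\sum_j d_j\,\gamma(\overline{\sigma_j(H)})$ for all closed, compactly generated, compact-by-abelian subgroups $H_i$ of $E_i$.
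\end{itemize}

Now suppose that the $\sigma_j$ are open. Take open subgroups $O_i$ of $E_i$ and compact normal subgroups $K_i$ of $O_i$ such that each $O_i/K_i$ is a Lie group. We call the induced datum
\[
\rho_j:\prod_i O_i/K_i\to\sigma_j(O)/\sigma_j(K)
\]
a \emph{Lie section} of $\sigma$. Its Haar measures are obtained from those of $\sigma$ by restricting and pushing forward. Its derivative $\dd\rho$ is a vector datum, where each Lie algebra has the Lebesgue measure for which $\exp$ has Jacobian $1$ at the origin. (In dimension zero, the origin has the same mass as the identity.) We say that $\rho$ is \emph{balanced} if
\[
\sum_i c_i\dim(O_i/K_i)=\sum_j d_j\dim(\sigma_j(O)/\sigma_j(K)).
\]
The \emph{dual rank condition} is as follows.
\begin{itemize}
\item[(R$^*$)] $\sum_i c_i\codim W_i\ge\sum_j d_j\codim\dd\rho_j(W)$ for all Lie sections $\rho$ and all subspaces $W_i$ of the Lie algebras of the groups $O_i/K_i$.
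\end{itemize}

\begin{thm}\label{thm:main}
Let $\sigma$ be any datum of locally compact groups. If \textup{(P)}, \textup{(R)} and \textup{(R$^*$)} hold, then
\[
\FR(\sigma)=\Lambda(\sigma):=\sup\{\FRg(\dd\rho):\rho\text{ is a balanced Lie section of }\sigma\}.
\]
Otherwise $\FR(\sigma)=\infty$. In particular, $\FR(\sigma)$ is finite if and only if the three conditions hold and $\Lambda(\sigma)$ is finite.
\end{thm}

Thus, once (P) is known, only compact-by-abelian subgroups can obstruct the inequality at large scales, however complicated the groups may be. The following special cases illustrate this.

\begin{cor}\label{cor:td}
\textup{(a)} Suppose that the $E_i$ are totally disconnected. If \textup{(P)} and \textup{(R)} hold, then
\[
\FR(\sigma)=\sup\frac{\prod_i|K_i|^{c_i}}{\prod_j|\sigma_j(K)|^{d_j}},
\]
where $K_i$ runs over the compact open subgroups of $E_i$. Otherwise $\FR(\sigma)=\infty$.

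\textup{(b)} Suppose that all the groups are discrete, with counting measure, and that the $E_i$ are torsion-free. If $\sum_ic_i\rank H_i\le\sum_jd_j\rank\sigma_j(H)$ for all finitely generated abelian subgroups $H_i$ of $E_i$, then $\FR(\sigma)=1$. Otherwise $\FR(\sigma)=\infty$.
\end{cor}

For abelian groups the result may be put in the form found in \cite{BC}. Let $G_c$ denote the identity component of a group $G$. If $G$ is abelian, let $G_b$ be the union of its compact subgroups, and set
\[
G^{(1)}=G_b\cap G_c,\quad G^{(2)}=G_c/G^{(1)},\quad G^{(3)}=G_bG_c/G_c,\quad G^{(4)}=G/G_bG_c.
\]
We give $G^{(1)}$ mass $1$ and $G^{(4)}$ counting measure, and normalise the other two measures so that Weil's integration formula holds. All homomorphisms respect these constructions, so a datum $\sigma$ of LCA groups induces data $\sigma^{(1)},\dots,\sigma^{(4)}$. It also has a \emph{dual datum} $\hat\sigma$, given by the adjoint map $\prod_j\hat F_j\to\prod_i\hat E_i$. Here $\hat F_j$ has exponent $d_j$, $\hat E_i$ has exponent $c_i$, and the dual groups carry their Plancherel measures.

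\begin{thm}\label{thm:lca}
For every datum $\sigma$ of LCA groups,
\[
\FR(\sigma)=\FR(\sigma^{(1)})\,\FR(\sigma^{(2)})\,\FR(\sigma^{(3)})\,\FR(\sigma^{(4)}).
\]
The first factor is $1$ if the dual of $\sigma^{(1)}$ satisfies \textup{(R)}, and is infinite otherwise. The second is $\FRg(\sigma^{(2)})$. The third is the supremum of $\prod_i|H_i|^{c_i}/\prod_j|H^j|^{d_j}$ over all compact open subgroups $H_i$ of $E_i^{(3)}$ and $H^j$ of $F_j^{(3)}$ such that $\sigma_j^{(3)}(H)\subseteq H^j$. The fourth is $1$ if $\sigma^{(4)}$ satisfies \textup{(R)}, and is infinite otherwise.
\end{thm}

The case $I=1$, $c_1=1$ is the main theorem of \cite{BC}. Pontryagin duality exchanges forward and reverse data, and in the larger class it is a symmetry.

\begin{cor}\label{cor:dual}
Let $\sigma$ be a datum of LCA groups, and let $n_i=\dim E_i^{(2)}$ and $m_j=\dim F_j^{(2)}$. Then
\[
\FR(\sigma)=\frac{\prod_ic_i^{c_in_i}}{\prod_jd_j^{d_jm_j}}\,\FR(\hat\sigma).
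\]
\end{cor}

For vector groups this is due to Barthe \cite{Barthe} when $I=1$, and to Courtade and Liu \cite{CL} in general.

\begin{example}[Sumsets]
Let $E_1,\dots,E_I$ be subgroups of a discrete abelian group, and suppose that $\sum_ic_i\rank H_i\le\rank(H_1+\dots+H_I)$ for all finitely generated subgroups $H_i$ of $E_i$. By Theorem \ref{thm:lca}, the inequality
\[
\prod_i|A_i|^{c_i}\le M\,|A_1+\dots+A_I|
\]
holds for all finite sets $A_i\subseteq E_i$ as soon as it holds for finite subgroups.
\end{example}

Our main tool is a localisation lemma: if $\sigma$ can be mapped to a datum whose constant is approached at arbitrarily small scales, then we need only consider inputs concentrated near the fibres of the map. The map need not be a homomorphism, and we make particular use of commutators and of the adjoint representation. The lemma is a variant of Ball's convolution argument (see \cite{Barthe,BCCT08}). The passage to subgroups and quotients follows \cite{BCCT08,BC}.

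Section \ref{sec:background} collects background material, and Section \ref{sec:sim} contains the general reductions. In Section \ref{sec:basic} we treat the basic types of group and show that the three conditions are necessary. The results above are proved in Section \ref{sec:general}. Section \ref{sec:remarks} gives an application to entropy and comments on the hypotheses.

\section{Notation and background}\label{sec:background}

\subsection{Subdata}
The exponents are fixed unless we say otherwise. A \emph{subdatum} $\rho=(H_i;H^j)$ of $\sigma$ consists of closed subgroups $H_i$ of $E_i$ and $H^j$ of $F_j$ such that $\sigma_j(H)\subseteq H^j$. We call a datum or subdatum open, normal, compact, Lie, and so on, if all its groups are. Open subgroups carry the restricted measure. A normal subdatum has a quotient $\sigma/\rho$, and we always normalise the measures so that Weil's formula
\[
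\int_G f(x)\,\dd x=\int_{G/N}\int_Nf(xy)\,\dd y\,\dd\dot x
\]
holds. If $\FR(\sigma)$ is finite and the sets $A_i\subseteq E_i$ are compact, then testing on indicator functions gives
\begin{equation}\label{eq:sets}
\prod_i|A_i|^{c_i}\le\FR(\sigma)\prod_j|\sigma_j(A)|^{d_j}.
\end{equation}
For a compact open subdatum $\rho$, we set $r(\rho)=\prod_i|H_i|^{c_i}/\prod_j|H^j|^{d_j}$; then $r(\rho)\le\FR(\sigma)$. We say that a datum is \emph{contractive} if its constant is $1$ when all its groups are given the discrete topology and counting measure. That constant is always at least $1$.

\subsection{Structure theory}
The index $\gamma$ is additive on products, is unchanged on factoring out a compact normal subgroup, and does not increase on passing to a closed subgroup. Further, $|X^n|\asymp n^{\gamma(H)}$ when $X$ is a compact symmetric neighbourhood of $e$ that generates $H$.

A group $G$ is \emph{almost connected} if $G/G_c$ is compact. We use the following facts.
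\begin{itemize}
\item[(S1)] Every group has an almost connected open subgroup. An almost connected group has arbitrarily small compact normal subgroups with Lie quotient, and it has a largest compact normal subgroup; see \cite{MZ}.
\item[(S2)] If $G$ has a closed, normal, compactly generated nilpotent subgroup with compact quotient, then $G$ has arbitrarily small compact normal subgroups with Lie quotient \cite{HLM}.
\end{itemize}
We also use some more elementary facts. Closed cocompact subgroups of compactly generated groups are compactly generated. The centre of a connected Lie group has a finitely generated component group. A connected nilpotent Lie group has a largest compact subgroup, and is simply connected if this is trivial. A virtually nilpotent group has a largest nilpotent normal subgroup (Fitting). A group whose centre has finite index has a finite commutator subgroup (Schur). Subgroups of finitely generated virtually nilpotent groups are finitely generated.

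We call $G$ \emph{tame} if it has an open, almost connected, normal subgroup $G_1$ such that $G/G_1$ is finitely generated and virtually nilpotent. Finite products and quotients of tame groups are tame. We call a Lie group \emph{reduced} if it has no nontrivial compact normal subgroup and its component group is finitely generated and virtually nilpotent.

\begin{lem}\label{lem:tame}
A tame group $G$ has a largest compact normal subgroup $K$, and $G/K$ is a reduced Lie group.
\end{lem}

\begin{proof}
The group $G/G_1$ has a largest finite normal subgroup, and by enlarging $G_1$ we may suppose that this is trivial. Then all compact normal subgroups of $G$ lie in $G_1$. The largest compact normal subgroup $K$ of $G_1$ is characteristic in $G_1$, so it is also the largest one of $G$. By (S1), $G/K$ is a Lie group. Its component group is an extension of $G/G_1$ with finite kernel. The centraliser of this kernel has finite index and is a central extension of a virtually nilpotent group, so the component group is virtually nilpotent.
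\end{proof}

\subsection{Linear data}
Let $V=(V_i;V^j)$ be a datum of finite-dimensional vector spaces and linear maps over a field. Subdata now consist of subspaces, and a \emph{morphism} is a family of linear maps intertwining the maps of two data. Define
\[
\theta(V)=\sum_ic_i\dim V_i-\sum_jd_j\dim V^j,\qquad \mu(V)=\max_{W\subseteq V}\theta(W).
\]
Then $\theta(V)=\theta(W)+\theta(V/W)$. The \emph{dimension condition} is that $\mu(V)=0$; it passes to subdata and direct sums. The \emph{codimension condition} is that $\mu(V)=\theta(V)$, that is, $\theta(V/W)\ge0$ for all $W$; it passes to quotients. Condition (R$^*$) says that the derivative of each Lie section satisfies the codimension condition.

We use the first step of the Harder--Narasimhan filtration. Since
\[
\theta(W+W')+\theta(W\cap W')=\theta(W)+\theta(W'),
\]
the subdata that maximise $\theta$ are closed under intersection. Hence there is a smallest one, $V^+$, and it is invariant under all linear or semilinear automorphisms of $V$. Call a datum \emph{positive} if it is nonzero and $\theta>0$ on all its nonzero quotients. If the dimension condition fails, then $V^+$ is positive. Nonzero quotients of positive data are positive, and so are sums of positive subdata, by additivity. All the maps $\bigoplus_iW_i\to W^j$ of a positive datum are surjective, since otherwise there would be a quotient with $\theta<0$.

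\begin{lem}\label{lem:modp}
Let a datum be given by integer matrices, and let $V_k$ be the corresponding linear datum over the field $k$. Then $\mu(V_\R)=\mu(V_\Q)$, and $\mu(V_{\F_p})\le\mu(V_\Q)$ for all large primes $p$.
\end{lem}

\begin{proof}
Clearly $\mu(V_\Q)\le\mu(V_\R)\le\mu(V_\C)$. The subdatum $V_\C^+$ is invariant under all field automorphisms of $\C$, so it is defined over $\Q$, and equality holds. In the standard charts of the Grassmannians, the existence of a subdatum with given dimensions amounts to the solvability of one of finitely many polynomial systems with integer coefficients. By the Nullstellensatz, a system with no complex solution has no solution in $\F_p$ when $p$ is large.
\end{proof}

\section{Simplifications}\label{sec:sim}

\subsection{Continuous inputs}

\begin{lem}\label{lem:cts}
The constant $\FR(\sigma)$ may be computed using compactly supported continuous inputs.
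\end{lem}

\begin{proof}
Take an input $(f,g)$. By the Vitali--Carath\'eodory theorem, and at the cost of arbitrarily small changes in the integrals, we may decrease the $f_i$ to bounded, compactly supported, upper semicontinuous functions, and increase the $g_j$ to lower semicontinuous functions. Let $Q_i$ be a compact neighbourhood of $\supp f_i$. After a further small increase of the $g_j$, the inequality \eqref{eq:input} is strict on $Q$.

Consider all continuous $\tilde f_i\ge f_i$ supported in $Q_i$ and all compactly supported continuous $\tilde g_j$ with $0\le\tilde g_j\le g_j$. The open sets on which $(\tilde f,\tilde g)$ satisfies \eqref{eq:input} strictly form a directed cover of $Q$, so one of them contains $Q$. The corresponding $(\tilde f,\tilde g)$ is an input, and $R(\tilde f,\tilde g)\ge R(f,g)$.
\end{proof}

\subsection{Subgroups and quotients}
For $a\in E$, replacing $f_i$ by $f_i(a_i\,\cdot)$ and $g_j$ by $g_j(\sigma_j(a)\,\cdot)$ preserves inputs and $R(f,g)$. We call this \emph{translating} the input.

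\begin{lem}\label{lem:sub}
Let $\rho=(H_i;H^j)$ be a subdatum of $\sigma$.
\begin{enumerate}
\item[(a)] If $\rho$ is open, then $\FR(\rho)\le\FR(\sigma)$. Further, $R(f,g)\le\FR(\rho)$ for each input for $\sigma$ in which every $f_i$ vanishes off a left coset of $H_i$.
\item[(b)] If $\rho$ is normal, then $\FR(\sigma)\le\FR(\rho)\,\FR(\sigma/\rho)$, with equality when $\sigma$ is the direct product of $\rho$ and another subdatum.
\item[(c)] If $\rho$ is compact and normal, with probability measures, then $\FR(\sigma/\rho)\le\FR(\sigma)$. If a family of such subdata has arbitrarily small members, then $\FR(\sigma)$ is the supremum of $\FR(\sigma/\rho)$ over the family.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), extend inputs by zero, or translate and restrict them. For (b), take a compactly supported continuous input. Each of its translates restricts to an input for $\rho$. Hence the integrals of the $f_i$ and $g_j$ over cosets satisfy \eqref{eq:input} for $\sigma/\rho$, with an extra factor $\FR(\rho)$ on the right, and we apply Weil's formula. For products, test on tensor products of inputs.

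The first part of (c) follows by lifting inputs. For the second, if $(f,g)$ is a compactly supported continuous input, then the functions $\min_{h\in H_i}f_i(\cdot\,h)$ and $\max_{h\in H^j}g_j(\cdot\,h)$ form an input for $\sigma/\rho$. By uniform continuity, their integrals tend to those of $f_i$ and $g_j$ as $\rho$ shrinks.
\end{proof}

\subsection{Localisation}
The maps $\Phi_i$ and $\Psi_j$ in the next lemma need not be homomorphisms.

\begin{lem}\label{lem:loc}
Let $(f,g)$ be an input for $\sigma$, and let $\tau$ be a datum with groups $E_i'$ and $F_j'$. Let $\Phi_i:E_i\to E_i'$ and $\Psi_j:F_j\to F_j'$ be Borel maps such that
\[
\Psi_j(\sigma_j(x))=\tau_j(\Phi_1(x_1),\dots,\Phi_I(x_I))\quad\text{whenever }\prod_if_i(x_i)>0.
\]
\begin{enumerate}
\item[(a)] Suppose that $\tau$ is discrete and contractive, and that $\Phi_i$ and $\Psi_j$ take countably many values on $\{f_i>0\}$ and $\{g_j>0\}$. Then $R(f,g)\le\sup R(f',g')$, where the supremum is over the inputs such that $f_i'\le f_i$ and $\Phi_i$ is constant on $\{f_i'>0\}$ for all $i$.
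\item[(b)] Suppose that $\tau$ is a vector datum with finite constant, and let $\delta>0$. Then the same holds with ``is constant'' replaced by ``has oscillation less than $\delta$''.
\end{enumerate}
\end{lem}

\begin{proof}
We choose an input $(u,v)$ for $\tau$. In case (a), we take the indicator functions of the identity elements, so $R(u,v)=\FR(\tau)=1$. In case (b), dilating an input by $t$ multiplies $R$ by $t^{\theta(\tau)}$, so $\theta(\tau)=0$. We may therefore take $(u,v)$ continuous, with supports of diameter less than $\delta$, and with $R(u,v)$ as close to $\FR(\tau)$ as we wish.

For $w\in E'$ and $z_j\in F_j'$, set
\[
f_i^{w_i}=f_i\cdot u_i(w_i^{-1}\Phi_i(\cdot)),\qquad g_j^{z_j}=g_j\cdot v_j(z_j^{-1}\Psi_j(\cdot)),
\]
and let $a_i(w_i)$ and $b_j(z_j)$ be the integrals of these functions. When $z_j=\tau_j(w)$, the functions form an input of the required kind. Thus, if the supremum in the lemma is less than $M$, then
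\[
\prod_ia_i(w_i)^{c_i}\le M\prod_jb_j(\tau_j(w))^{d_j}\qquad\forall w\in E'.
\]
By Tonelli's theorem, $\int a_i=\int f_i\int u_i$ and $\int b_j=\int g_j\int v_j$. It follows that $R(f,g)R(u,v)\le M\,\FR(\tau)$, which proves the lemma.
\end{proof}

\section{The basic types of group and the rank conditions}\label{sec:basic}

\subsection{Vector groups}
We take the euclidean theory as known.

\begin{thm}[{\cite{LCCV,CL}}]\label{thm:euclid}
For a vector datum $V$, $\FR(V)=\FRg(V)$. This constant is finite if and only if $\theta(V)=0$ and the dimension condition holds.
\end{thm}

\begin{lem}\label{lem:vecdisc}
A vector datum $V$ with finite constant is contractive.
\end{lem}

\begin{proof}
Take a finitely supported input $(f,g)$ for counting measure, and a compactly supported continuous input $(u,v)$ for Lebesgue measure. Dilate $(u,v)$ so that the translates of $u_i$ by the points of $\supp f_i$ have disjoint supports. The functions $\sum_af_i(a)u_i(\cdot-a)$ and $\sum_bg_j(b)v_j(\cdot-b)$ then form an input, so $R(f,g)R(u,v)\le\FR(V)$. Now let $R(u,v)$ tend to $\FR(V)$.
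\end{proof}

\subsection{Finite groups}
For $I=1$, the next result is in \cite{Christ,BJ}.

\begin{prop}\label{prop:finite}
For a datum of finite groups, $\FR(\sigma)=\max_\rho r(\rho)$, where $\rho$ runs over all subdata.
\end{prop}

\begin{proof}
We may use counting measures. An input with $R(f,g)=M>0$ may be normalised to give probability densities such that
\begin{equation}\label{eq:M}
M\prod_if_i(x_i)^{c_i}\le\prod_jg_j(\sigma_j(x))^{d_j}\qquad\forall x\in E.
\end{equation}
Evaluating where the $f_i$ are largest, we see that $M\le\prod_i|E_i|^{c_i}$. Now let $M=\FR(\sigma)$, which is finite. By compactness, the set $\mathcal X$ of tuples of probability densities that satisfy \eqref{eq:M} is nonempty and compact.

Take $(f,g)$ and $(f',g')$ in $\mathcal X$ and $z\in E$. The functions $x_i\mapsto f_i(x_i)f_i'(x_i^{-1}z_i)$ and $y\mapsto g_j(y)g_j'(y^{-1}\sigma_j(z))$ satisfy \eqref{eq:M} with $M^2$ in place of $M$. By the definition of $\FR(\sigma)$,
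\[
M^2\prod_i(f_i*f_i')(z_i)^{c_i}\le M\prod_j(g_j*g_j')(\sigma_j(z))^{d_j}.
\]
So $\mathcal X$ is a compact semigroup under convolution, and therefore contains an idempotent. The components of an idempotent are the uniform densities on subgroups $H_i$ and $H^j$. For these, \eqref{eq:M} says that $\rho=(H_i;H^j)$ is a subdatum and $M\le r(\rho)$.
\end{proof}

In particular, a linear datum $V$ over $\F_p$ has constant $p^{\mu(V)}$ for counting measures, and $p^{\mu(V)-\theta(V)}$ for probability measures.

\subsection{Torsion-free abelian groups}

\begin{lem}\label{lem:lattice}
A discrete datum that satisfies \textup{(R)}, and in which the $E_i$ are torsion-free and abelian, is contractive.
\end{lem}

\begin{proof}
Take a finitely supported input. By Lemma \ref{lem:sub}(a), we may suppose that the $E_i$ are finitely generated and the $\sigma_j$ are surjective. On factoring out the torsion of the $F_j$, we obtain a datum given by integer matrices, and (R) says that $\mu(V_\Q)=0$. Choose a prime $p$ so large that $\mu(V_{\F_p})=0$ and reduction modulo $p$ is injective on each $\supp f_i$. The push-forwards of the $f_i$ and $g_j$ then form an input for $V_{\F_p}$ with the same sums. Hence $R(f,g)\le1$.
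\end{proof}

\subsection{Compact groups}
Every compact datum has arbitrarily small normal subdata with Lie quotient: first choose the $H^j$, then intersect small subgroups of $E_i$ given by (S1) with the groups $\sigma_{ji}^{-1}(H^j)$. For compact Lie groups and $I=1$, the next result is in \cite{CLL}.

\begin{prop}\label{prop:compact}
Suppose that the compact datum $\sigma$ has arbitrarily small normal subdata $\nu$ such that $\sigma/\nu$ is Lie and $\dd(\sigma/\nu)$ satisfies the codimension condition. Then $\FR(\sigma)=\sup_\rho r(\rho)$, where $\rho$ runs over all open subdata.
\end{prop}

\begin{proof}
We may use probability measures. By Lemma \ref{lem:sub}(c), we may suppose that $\sigma$ is Lie and that $V=\dd\sigma$ satisfies the codimension condition. By Lemma \ref{lem:sub}(b) and Proposition \ref{prop:finite}, it is enough to show that $\FR(\sigma)\le1$ when $\sigma$ is also connected.

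Suppose first that all the groups are tori. A continuous input restricts to an input on the subgroups of elements of order dividing $p$. These subgroups form the datum $V_{\F_p}$, whose constant is $1$ for large $p$, by Lemma \ref{lem:modp}. As $p\to\infty$, the averages over these subgroups converge to the integrals, so $\FR(\sigma)\le1$.

In general, the codimension condition forces the $\dd\sigma_j$ to be surjective. Hence $V$ is the direct sum of the datum of centres and, for each simple ideal $\mathfrak s$ of each $V_i$, the datum consisting of $\mathfrak s$ and its images. Each summand satisfies the codimension condition, and the partial sums correspond to closed connected normal subdata. By Lemma \ref{lem:sub}(b) and the case of tori, it remains to consider a connected datum in which one group $E_i$ has a simple Lie algebra and the other groups $E_{i'}$ are trivial. Let $T$ be the set of $j$ for which $F_j$ is nontrivial. For $j\in T$, the map $\sigma_j$ preserves measure and $\dim F_j=\dim E_i$. Thus $\theta\ge0$ means that $\sum_{j\in T}d_j/c_i\le1$, and the required estimate is H\"older's inequality on a probability space.
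\end{proof}

\subsection{Necessity of the conditions}

\begin{lem}\label{lem:lie}
If $\rho$ is a Lie datum and $\FR(\rho)$ is finite, then $V=\dd\rho$ satisfies the codimension condition. If also $\theta(V)=0$, then $\FR(V)\le\FR(\rho)$.
\end{lem}

\begin{proof}
We use the identity $\rho_j\circ\exp=\exp\circ\,\dd\rho_j$. Given a subdatum $W$ of $V$, fix a small $s>0$ and apply \eqref{eq:sets} to the sets
\[
A_i=\exp\{w\in V_i:|w|\le s,\ \operatorname{dist}(w,W_i)\le\epsilon\}.
\]
As $\epsilon\to0$, $|A_i|\gtrsim\epsilon^{\codim W_i}$ and $|\rho_j(A)|\lesssim\epsilon^{\codim W^j}$. Hence $\theta(V/W)\ge0$.

Next, transplant a compactly supported continuous input $(u,v)$ for $V$ to the groups by the maps $w\mapsto\exp(\epsilon w)$. For small $\epsilon$, this gives an input $(f,g)$ for $\rho$, and $R(f,g)=(1+o(1))\epsilon^{\theta(V)}R(u,v)$.
\end{proof}

\begin{prop}\label{prop:nec}
If $\FR(\sigma)$ is finite, then \textup{(P)}, \textup{(R)} and \textup{(R$^*$)} hold, and $\Lambda(\sigma)\le\FR(\sigma)$.
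\end{prop}

\begin{proof}
Let $U_i$ be any compact neighbourhood of $e$ in $E_i$. By \eqref{eq:sets}, $|\sigma_j(U)|>0$, so $\sigma_j(UU^{-1})$ is a neighbourhood of $e$ by Steinhaus's theorem. Thus $\sigma_j$ is open.

If $(\sigma_{ji})_{j\in S}$ is not proper, then there are points $x_1,x_2,\dots$ in $E_i$ whose images lie in a compact set and for which the sets $x_kU_i$ are disjoint. Take $A_i=\bigcup_{k\le n}x_kU_i$, and $A_{i'}=U_{i'}$ when $i'\ne i$. Then $|\sigma_j(A)|$ is $O(1)$ for $j\in S$ and $O(n)$ for $j\notin S$. By \eqref{eq:sets}, $c_i\le\sum_{j\notin S}d_j$. This proves (P).

Let $N$ be a closed, compactly generated, compact-by-abelian subgroup of a group $G$. Let $X$ be a compact symmetric generating neighbourhood of $e$ in $N$, and let $B$ be a compact neighbourhood of $e$ in $G$. We claim that $|X^nB|\asymp n^{\gamma(N)}$. Indeed, $X^n$ is covered by $O(n^{\gamma(N)})$ left translates of $X^2$, which gives the upper bound. If $Y\subseteq X^n$ is maximal subject to the sets $yB$ being disjoint, then $X^n\subseteq Y(BB^{-1}\cap N)$, so $Y$ has $\gtrsim n^{\gamma(N)}$ elements, which gives the lower bound. Now take $H_i$ as in (R), with generating neighbourhoods $X_i$, and let $A_i=X_i^nU_i$. Then $\sigma_j(A)=\sigma_j(X)^n\sigma_j(U)$, and (R) follows from \eqref{eq:sets} and the claim on letting $n\to\infty$.

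Finally, $\FR(\rho)\le\FR(\sigma)$ for all Lie sections $\rho$, by Lemma \ref{lem:sub}. The remaining assertions follow from Lemma \ref{lem:lie}.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Reduction to tame groups}
We first show that (P) allows us to localise near subgroups that are nilpotent modulo a compact subgroup.

\begin{prop}\label{prop:tame}
If $\sigma$ satisfies \textup{(P)}, then $\FR(\sigma)$ is the supremum of the constants of its tame open subdata of the form $(G_i;\sigma_j(G))$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sub}(a), we may suppose that the $\sigma_j$ are surjective.

\emph{Step 1: a nilpotent subgroup.} Fix $i$. Let $N_j=\ker\sigma_{ji}$, and let $P_j$ be the projection of $\ker\sigma_j$ to $E_i$. Both are normal in $E_i$, and $[P_j,E_i]\subseteq N_j$. Call $T\subseteq\{1,\dots,J\}$ \emph{heavy} if $\sum_{j\in T}d_j\ge c_i$. Let $L_T$ be the closed subgroup generated by the $P_j$ with $j\in T$, and set
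\[
L=\bigcap_{T\text{ heavy}}L_T,\qquad N_S=\bigcap_{j\in S}N_j,
\]
where empty intersections mean $E_i$. Let $K$ be the product of those $N_S$ that are compact; this is a compact normal subgroup. We claim that $LK/K$ is nilpotent.

For $0\le s\le J$, let $M_s$ be the closed subgroup generated by $K$ and the $N_S$ with $|S|=s$. It is normal, $M_0=E_i$, and $M_J=K$ by (P). For $s<J$, let $M'$ be the preimage in $E_i$ of the centre of $E_i/M_{s+1}$. Suppose that $|S|=s$ and $N_S$ is not compact. By (P), the complement $T$ of $S$ is heavy. For $j\in T$,
\[
[N_S,P_j]\subseteq N_S\cap P_j\quad\text{and}\quad[N_S\cap P_j,E_i]\subseteq N_{S\cup\{j\}}\subseteq M_{s+1}.
\]
So, modulo $M'$, the group $N_S$ commutes with $L_T$, and hence with $L$. Since also $K\subseteq M'$, we deduce that $[M_s,L]\subseteq M'$, and so $[[M_s,L],L]\subseteq M_{s+1}$. The claim follows.

\emph{Step 2: tame subgroups.} Take an almost connected open subgroup $U$ of $E_i$, and let $O_i=LKU$, which is an open subgroup. We claim that every compactly generated subgroup $G$ of $O_i$ that contains $KU$ is tame.

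The group $\bar G=G/G_cK$ is compactly generated and totally disconnected, and the image of $U$ in it is compact. Since $G=(G\cap L)KU$, the closure of the image of $G\cap L$ is a nilpotent, normal, cocompact subgroup of $\bar G$, and is therefore compactly generated. By (S2), $\bar G$ has a compact normal subgroup with Lie quotient. This quotient is totally disconnected, hence discrete, and it is finitely generated and virtually nilpotent. The kernel of the map from $G$ onto it is almost connected, which proves the claim.

\emph{Step 3: localisation.} Take a compactly supported continuous input $(f,g)$, and let $Q_i=\supp f_i$. For each $i$, compactness provides a compact neighbourhood $B_i$ of $e$ in $E_i$ such that
\begin{equation}\label{eq:small}
Q_i^{-1}Q_i\cap\bigcap_{T\text{ heavy}}L_TB_i\subseteq O_i.
\end{equation}
Fix $i$ and a heavy set $T$, and let $\pi:E_i\to E_i/L_T$ be the quotient map. Choose a Borel function $\phi:E_i/L_T\to\Z$ with finitely many values such that $x^{-1}x'\in L_TB_i$ whenever $x,x'\in Q_i$ and $\phi(\pi x)=\phi(\pi x')$. For $j\in T$, the map $x\mapsto\pi(x_i)$ on $E$ is trivial on $\ker\sigma_j$. As $\sigma_j$ is open and surjective, this map is $\pi_j\circ\sigma_j$ for some homomorphism $\pi_j:F_j\to E_i/L_T$.

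Let $\tau$ be the datum with $E_i'=\Z$ and $F_j'=\Z$ for $j\in T$, joined by identity maps, and with all other groups trivial. It is contractive by Lemma \ref{lem:lattice}, because $T$ is heavy. We apply Lemma \ref{lem:loc}(a) with $\Phi_i=\phi\circ\pi$ and $\Psi_j=\phi\circ\pi_j$, and do so for all pairs $(i,T)$ in turn. By \eqref{eq:small}, $R(f,g)$ is at most the supremum of $R(f',g')$ over inputs such that $x^{-1}x'\in Q_i^{-1}Q_i\cap O_i$ whenever $f_i'(x)f_i'(x')>0$.

Let $G_i$ be generated by the compact set $Q_i^{-1}Q_i\cap O_i$ and the subgroup $KU$ of $E_i$ from Step 2. Then the $G_i$, and hence the groups $\sigma_j(G)$, are tame and open. Each $f_i'$ vanishes off a left coset of $G_i$, and Lemma \ref{lem:sub}(a) completes the proof.
\end{proof}

\subsection{Reduced Lie groups}

\begin{prop}\label{prop:reduced}
Let $\sigma$ be a datum of reduced Lie groups and surjective maps that satisfies \textup{(P)} and \textup{(R)}. Let $V=\dd\sigma$, and suppose that $\theta(V)\ge0$. Then $\theta(V)=0$ and $\FR(\sigma)\le\FR(V)<\infty$.
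\end{prop}

\begin{proof}
Each $x\in E$ defines an automorphism $\Ad(x)$ of $V$, which acts by $\Ad(x_i)$ on $V_i$ and by $\Ad(\sigma_j(x))$ on $V^j$. Likewise, each $u\in\bigoplus_iV_i$ defines a morphism $\ad(u):V\to V$. The maps $\dd\sigma_j$ are surjective, so they take ideals to ideals.

\emph{Step 1: the dimension condition holds.} Suppose not. Then $V^+$ is positive, and it consists of ideals because it is invariant under $\Ad(E)$. Let $W$ be minimal among the positive subdata that consist of ideals. If $\fa$ is an ideal of some $V_i$, then the subdatum $[\fa,W]:=\sum_{u\in\fa}\ad(u)W$ of $W$ consists of ideals, and is zero or positive. Hence it is $0$ or $W$.

Suppose that some $W_i$ is not abelian. Then $[W_i,W]=W$, so $W_{i'}=0$ when $i'\ne i$. Let $S=\{j:W^j=0\}$. The kernel of $(\sigma_{ji})_{j\in S}$ contains $\exp W_i$, so it is a nontrivial normal subgroup of $E_i$, and is not compact. By (P), $\sum_{j\notin S}d_j\ge c_i$. For $j\notin S$, take $\fa=W_i\cap\ker\dd\sigma_j$. The $j$th component of $[\fa,W]$ is zero, so $[\fa,W]\ne W$, and hence $\fa$ lies in the centre $\mathfrak c$ of $W_i$. The quotient of $W$ by the subdatum formed by $\mathfrak c$ and its images is therefore nonzero, with
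\[
\theta=\Bigl(c_i-\sum_{j\notin S}d_j\Bigr)\dim(W_i/\mathfrak c)\le0.
\]
This contradicts positivity.

So the $W_i$ are abelian ideals, and so are the $W^j$, which are images of their sum. The nilradical of the identity component of a reduced Lie group is simply connected, since its largest compact subgroup is normal in the whole group. Hence $\exp W_i$ and $\exp W^j$ are closed vector subgroups with the same dimensions as $W_i$ and $W^j$. Now (R) gives $\theta(W)\le0$, which is again a contradiction.

It follows that $\theta(V)=0$. By Theorem \ref{thm:euclid}, $V$ and all its powers $V^{\oplus n}$ have finite constants.

\emph{Step 2: the centre.} Let $C_i$ and $C^j$ be the kernels of the adjoint representations of $E_i$ and $F_j$, that is, the centralisers of their identity components. They form a subdatum, since the $\dd\sigma_j$ are surjective. Their identity components $Z_i$ and $Z^j$ are central in them, and are vector groups because the groups are reduced. The Lie algebras of the $Z_i$ and $Z^j$ form the subdatum $\fz$ of centres in $V$.

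Let $u_1,\dots,u_n$ be a basis of $\bigoplus_iV_i$. The morphism $(\ad(u_k))_k:V\to V^{\oplus n}$ has kernel $\fz$, so $\theta(V/\fz)\le0$. Since $\theta(\fz)\le0$ and $\theta(V)=0$, we see that $\theta(\fz)=0$. By Theorem \ref{thm:euclid} and Lemma \ref{lem:vecdisc}, $(Z_i;Z^j)$ is contractive.

\emph{Step 3: the discrete datum $\Gamma=(C_i/Z_i;C^j/Z^j)$ is contractive.} The centre of $(E_i)_c$ is central in $C_i$, and the quotient of $C_i$ by it embeds in $E_i/(E_i)_c$. Thus $C_i$ is virtually nilpotent and $C_i/Z_i$ is finitely generated. Let $N_i$ be the largest nilpotent normal subgroup of $C_i$, which has finite index, and let $A_i$ be its centraliser in $C_i$. Both contain $Z_i$ and are normal in $E_i$.

The centre of $A_i$ contains $A_i\cap N_i$, so it has finite index. Hence $[A_i,A_i]$ is finite, and is trivial because it is normal in $E_i$. So $A_i$ is abelian, lies in $N_i$, and is the centre of $N_i$. The torsion subgroup of $A_i$ embeds in the finitely generated group $A_i/Z_i$, so it too is finite, and hence trivial. Since $Z_i$ is divisible, $A_i/Z_i$ is torsion-free.

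If $Z_i\subseteq H_i\subseteq A_i$ are subgroups, then $H_i$ and $\sigma_j(H)Z^j$ are closed, compactly generated and abelian. By (R),
\[
\sum_ic_i\bigl(\dim Z_i+\rank(H_i/Z_i)\bigr)\le\sum_jd_j\bigl(\dim Z^j+\rank(\sigma_j(H)Z^j/Z^j)\bigr).
\]
The dimensions cancel, as $\theta(\fz)=0$. By Lemma \ref{lem:lattice}, $(A_i/Z_i;C^j/Z^j)$ is contractive. By Step 2 and Lemma \ref{lem:sub}(b), applied with discrete topologies, so is $(A_i;C^j)$.

Choose $a_1,\dots,a_m\in N$ that generate $N$ modulo $Z$, and let $a_{ki}$ be the $i$th component of $a_k$. With $[x,a]=xax^{-1}a^{-1}$, define maps on $C_i$ and $C^j$ by
\[
\Phi_i(x)=([x,a_{ki}])_{k\le m},\qquad\Psi_j(y)=([y,\sigma_j(a_k)])_{k\le m}.
\]
These intertwine the datum $(C_i;C^j)$ with its $m$th power, and the fibres of $\Phi_i$ are the cosets of $A_i$. Let $N_{i,s}$ be the $s$th term of the upper central series of $N_i$. Then $N_{i,1}=A_i$, and $\Phi_i$ maps $N_{i,s+1}$ into $(N_{i,s})^m$. Suppose that $(N_{i,s};C^j)$ is contractive. So is its $m$th power, by Lemma \ref{lem:sub}(b). Lemmas \ref{lem:loc}(a) and \ref{lem:sub}(a), applied with discrete topologies, then show that $(N_{i,s+1};C^j)$ is contractive. By induction, $(N_i;C^j)$ is contractive.

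Finally, $\Phi_i$ and $\Psi_j$ are well defined on $C_i/Z_i$ and $C^j/Z^j$, and $\Phi_i$ takes its values in $(N_i)^m$. The same two lemmas show that the constant of $\Gamma$ is at most that of $(A_i/Z_i;C^j/Z^j)$, which is $1$.

\emph{Step 4: linearisation.} Fix $\eta>0$. Choose open balls $B_i\subseteq V_i$ and $B^j\subseteq V^j$ about $0$ such that $\dd\sigma_j(B)\subseteq B^j$. We take them so small that the following hold, together with their analogues in the $F_j$:
\begin{enumerate}
\item[(i)] the sets $xZ_i\exp B_i$, for distinct cosets $xZ_i\in C_i/Z_i$, are disjoint;
\item[(ii)] $\exp$ is a diffeomorphism of $\fz_i+B_i$ onto the open set $Z_i\exp B_i$, with Jacobian between $e^{-\eta}$ and $e^\eta$.
\end{enumerate}
We can arrange (i) because $Z_i$ is open in $C_i$. We can arrange (ii) because $\exp(z+w)=\exp z\exp w$ for $z\in\fz_i$, while $\exp$ is injective on $\fz_i$ and the exponential map of $E_i/Z_i$ is injective near $0$.

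Take a compactly supported continuous input $(f,g)$. The maps
\[
\Phi_i(x)=(\Ad(x)u_{ki})_{k\le n},\qquad\Psi_j(y)=(\Ad(y)\dd\sigma_j(u_k))_{k\le n}
\]
intertwine $\sigma$ with $V^{\oplus n}$, and the fibres of $\Phi_i$ are the cosets of $C_i$. By compactness, there is $\delta>0$ such that $x^{-1}x'\in C_i\exp B_i$ whenever $x,x'\in\supp f_i$ and $|\Phi_i(x)-\Phi_i(x')|<\delta$. By Lemma \ref{lem:loc}(b) and translation, it is enough to bound $R(f,g)$ for inputs in which each $f_i$ vanishes off $C_i\exp B_i$.

By (i), the rule $x\exp w\mapsto xZ_i$ defines a locally constant map from $C_i\exp B_i$ to the countable group $C_i/Z_i$, and similarly in $F_j$. Extend these maps by constants. They intertwine $\sigma$ with $\Gamma$ wherever $\prod_if_i(x_i)>0$. By Step 3, Lemma \ref{lem:loc}(a) and translation, we may suppose that each $f_i$ vanishes off $\exp(\fz_i+B_i)$.

Now the functions $f_i\circ\exp$ on $\fz_i+B_i$ and $g_j\circ\exp$ on $\fz^j+B^j$, extended by zero, form an input for $V$. By (ii),
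\[
R(f,g)\le e^{\eta(\sum_ic_i+\sum_jd_j)}\,\FR(V),
\]
and we let $\eta$ tend to $0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:nec}, it suffices to show that the three conditions imply that $\FR(\sigma)\le\Lambda(\sigma)$. The conditions pass to open subdata, and Lie sections of open subdata are Lie sections of $\sigma$. By Proposition \ref{prop:tame}, we may therefore suppose that $\sigma$ is tame and the $\sigma_j$ are surjective.

Let $K_i$ and $K^j$ be the largest compact normal subgroups of $E_i$ and $F_j$, with probability measures. By surjectivity, they form a subdatum $\kappa$. The datum $\sigma/\kappa$ is reduced by Lemma \ref{lem:tame}, and it inherits (P) and (R) because the quotient maps are open and proper. Let $V=\dd(\sigma/\kappa)$, and let $\rho$ be the Lie section defined by the pairs $(E_i,K_i)$. Then
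\[
\theta(V)=\theta(\dd\rho)+\sum_jd_j\dim(K^j/\sigma_j(K)),
\]
and $\theta(\dd\rho)\ge0$ by (R$^*$). Proposition \ref{prop:reduced} shows that $\theta(V)=0$, so $\sigma_j(K)$ is open in $K^j$. Together with Lemma \ref{lem:sub}, it also shows that
\begin{equation}\label{eq:split}
\FR(\sigma)\le\FR(\kappa)\,\FR(V)=\FR(\kappa')\,\FR(V),
\end{equation}
where $\kappa'$ is the open subdatum $(K_i;\sigma_j(K))$ of $\kappa$.

The group $O_i=(E_i)_cK_i$ is almost connected, and is open because $E_i/K_i$ is Lie. By (S1), it has arbitrarily small compact normal subgroups $N_i$ with Lie quotient. When small enough, these lie in $K_i$, as Lie groups have no small subgroups. Let $Y$ be the derivative of the Lie section defined by the pairs $(O_i,N_i)$. The derivative $\fk$ of $\kappa'/(N_i;\sigma_j(N))$ is a subdatum of $Y$, and $Y/\fk\cong V$. For each subdatum $W$ of $\fk$, condition (R$^*$) gives $\theta(\fk/W)=\theta(Y/W)\ge0$. By Proposition \ref{prop:compact},
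\begin{equation}\label{eq:kappa}
\FR(\kappa')=\sup\frac{\prod_j[K^j:\sigma_j(H)]^{d_j}}{\prod_i[K_i:H_i]^{c_i}},
\end{equation}
where $H_i$ runs over the open subgroups of $K_i$.

Fix such subgroups. The conjugates of an element of $H_i$ under $(E_i)_c$ form a connected subset of $K_i$, so they lie in $H_i$. Hence $O_i'=(E_i)_cH_i$ normalises $H_i$. It is closed and of finite index in $O_i$, so it is open. The natural maps
\[
O_i'/H_i\to E_i/K_i\quad\text{and}\quad\sigma_j(O')/\sigma_j(H)\to F_j/K^j
\]
are open with finite kernels, so they are local isomorphisms. Thus the pairs $(O_i',H_i)$ define a balanced Lie section $\rho'$ whose derivative is $V$, apart from the measures.

To compare the measures, let $X\subseteq O_i'$ be the preimage of a small neighbourhood of $e$ in $O_i'/H_i$. Then $XK_i$ is a disjoint union of $[K_i:H_i]$ right translates of $X$ by elements of $K_i$. These have equal measure, as the modular function is trivial on compact subgroups. So the Lebesgue measure on $V_i$ in $\dd\rho'$ is $[K_i:H_i]^{-1}$ times that in $V$, and similarly for $V^j$. Consequently $\FRg(\dd\rho')$ is $\FR(V)$ times the fraction in \eqref{eq:kappa}. By \eqref{eq:split}, $\FR(\sigma)\le\Lambda(\sigma)$.
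\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:td}]
In case (a), all Lie sections are discrete, and hence balanced, and (R$^*$) is vacuous. The groups $K_i$ are open, and $\FRg(\dd\rho)$ is the stated ratio. In case (b), compact-by-abelian subgroups of $E_i$ are abelian, so the hypothesis is (R). If $(\sigma_{ji})_{j\in S}$ is not proper, then its kernel contains an infinite cyclic group, and (R) gives $c_i\le\sum_{j\notin S}d_j$. Thus (R) implies (P), and we apply (a).
\end{proof}

\subsection{Abelian groups}
We recall some facts from \cite[Section 2]{BC}. For an LCA group $G$, the group $G^{(1)}$ is compact and connected, $G^{(2)}$ is a vector group, $G^{(3)}$ is totally disconnected and is the directed union of its compact open subgroups, and $G^{(4)}$ is discrete and torsion-free. The group $G_bG_c/G^{(1)}$ is the direct product of $G^{(2)}$ and $G^{(3)}$, and homomorphisms respect this decomposition. Duality exchanges the first and fourth types, and preserves the other two.

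\begin{proof}[Proof of Theorem \ref{thm:lca}]
The values of the second, third and fourth factors are given by Theorem \ref{thm:euclid}, by Proposition \ref{prop:compact} and Lemma \ref{lem:sub}(a), and by Lemma \ref{lem:lattice} and Proposition \ref{prop:nec}. By Proposition \ref{prop:compact} and Lemma \ref{lem:lie}, the first factor is $1$ if the derivatives of all Lie quotients of $\sigma^{(1)}$ satisfy the codimension condition, and is infinite otherwise. These quotients are dual to the finitely generated subdata of the dual of $\sigma^{(1)}$. Taking annihilators turns the codimension condition into the dimension condition for the dual, and this is (R), by Lemma \ref{lem:modp}.

By Lemma \ref{lem:sub}(b), $\FR(\sigma)$ is at most the product of the four factors. For the converse, suppose that $\FR(\sigma)$ is finite. Lemma \ref{lem:sub} shows that
\[
\FR(\sigma)\ge\FR(\sigma^{(2)}\times\sigma^{(3)})=\FR(\sigma^{(2)})\,\FR(\sigma^{(3)}).
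\]
In particular, $\theta(\sigma^{(2)})=0$. It remains to show that the other two factors are $1$.

Each finitely generated subdatum of $\sigma^{(4)}$ is the image of a compactly generated open subdatum of $\sigma$. If $H$ is a compactly generated open subgroup of an LCA group $G$, then $\gamma(H)$ is the sum of $\dim G^{(2)}$ and the rank of the image of $H$ in $G^{(4)}$. Since $\theta(\sigma^{(2)})=0$, condition (R) for $\sigma$ implies (R) for $\sigma^{(4)}$.

Next, take an almost connected open subdatum $\omega$ of $\sigma$. Each of its groups is the product of a vector group and a compact group. The compact factors form a subdatum $\kappa$ whose identity components form $\sigma^{(1)}$, and $\omega/\kappa\cong\sigma^{(2)}$. Let $\nu$ be a subdatum of $\kappa$ with Lie quotient. By Lemmas \ref{lem:sub} and \ref{lem:lie}, $\dd(\omega/\nu)$ satisfies the codimension condition. Since $\theta(\sigma^{(2)})=0$, so does $\dd(\kappa/\nu)$, which is the derivative of $\sigma^{(1)}/(\sigma^{(1)}\cap\nu)$. As $\nu$ may be arbitrarily small, Proposition \ref{prop:compact} gives $\FR(\sigma^{(1)})=1$.
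\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dual}]
We compare the factors in Theorem \ref{thm:lca} for $\sigma$ and $\hat\sigma$, using Plancherel measures on the dual pieces. The first and fourth factors are exchanged. The third factors agree, because annihilators match the compact open subdata and $|H||H^\perp|=1$.

For the second factors, we repeat the calculation of \cite{CL} in our normalisation. For a positive definite quadratic form $q$, write $v(q)=\int e^{-\pi q}$. The gaussians $e^{-\pi q_i/c_i}$ and $e^{-\pi q^j/d_j}$ form an input for $\sigma^{(2)}$ exactly when $(\sigma^{(2)}_j)_j$ is a contraction from $\bigoplus_iq_i$ to $\bigoplus_jq^j$. In this case
\[
R=\lambda\,\frac{\prod_iv(q_i)^{c_i}}{\prod_jv(q^j)^{d_j}},\qquad\text{where}\quad\lambda^2=\frac{\prod_ic_i^{c_in_i}}{\prod_jd_j^{d_jm_j}}.
\]
A map is a contraction if and only if its adjoint is a contraction for the dual forms $q^*$, and $v(q^*)=1/v(q)$. So the dual datum gives the same values, with $\lambda^{-1}$ in place of $\lambda$.
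\end{proof}

\section{Remarks}\label{sec:remarks}

\subsection{Entropy inequalities for independent variables}
Suppose that the $\sigma_j$ are open. Let $X=(X_1,\dots,X_I)$ have density $\prod_if_i(x_i)$, where the $f_i$ are bounded, compactly supported probability densities. By Weil's formula, each $\sigma_j(X)$ also has such a density. Writing $h$ for entropy with respect to Haar measure, define
\[
\EP(\sigma)=\sup_X\exp\Bigl(\sum_ic_ih(X_i)-\sum_jd_jh(\sigma_j(X))\Bigr).
\]
For vector data, Anantharam, Jog and Nair \cite{AJN} showed that this constant is computed by gaussians, thereby unifying the Brascamp--Lieb and entropy power inequalities. Lau and Nair \cite{LN} proved an analogue for finite abelian groups.

\begin{thm}
Suppose that the $\sigma_j$ are open. If \textup{(P)}, \textup{(R)} and \textup{(R$^*$)} hold, then $\EP(\sigma)$ is the supremum of $\EP(\dd\rho)$ over all balanced Lie sections $\rho$. Otherwise $\EP(\sigma)=\infty$.
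\end{thm}

\begin{proof}
We use a limiting device from \cite{CL}. For $t>0$, form the datum $\sigma^{[t]}$ by replacing each $c_i$ by $c_i+t$ and adjoining the identity map $\sigma_0$ of $E$, with exponent $t$. This does not affect the three conditions, nor the choices of $(O_i,K_i)$ that give balanced sections. By Theorem \ref{thm:main}, it is enough to prove that
\[
\EP(\sigma)=\sup_{t>0}\FR(\sigma^{[t]})
\]
for all data with open maps, and then to interchange two suprema.

Given a nonzero compactly supported continuous input for $\sigma^{[t]}$, let $X_i$ have density $f_i/\int f_i$, and take the expectation of the logarithm of \eqref{eq:input}. We have $h(X)=\sum_ih(X_i)$ and
\[
\mathbb E\log f_i(X_i)=\log\int f_i-h(X_i),\qquad\mathbb E\log g_j(\sigma_j(X))\le\log\int g_j-h(\sigma_j(X)),
\]
the latter by Jensen's inequality. Hence $R(f,g)\le\EP(\sigma)$.

Conversely, take $X$ as above, with compact support $Q$. For $j\ge1$, let $g_j$ be the density of $\sigma_j(X)$ plus $\epsilon1_{\sigma_j(Q)}$. Let $w(x)=\prod_if_i(x_i)^{c_i}/\prod_{j\ge1}g_j(\sigma_j(x))^{d_j}$ on $Q$, and let $w=0$ elsewhere. Then $w$ is bounded, and setting $g_0(x)=w(x)^{1/t}\prod_if_i(x_i)$ gives an input for $\sigma^{[t]}$. Thus
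\[
1\le\FR(\sigma^{[t]})\,\bigl(\mathbb E\,w(X)^{1/t}\bigr)^t\prod_{j\ge1}(1+\epsilon|\sigma_j(Q)|)^{d_j}.
\]
As $t\to\infty$, the middle factor tends to $\exp\mathbb E\log w(X)$, which is at most
\[
\exp\Bigl(\sum_{j\ge1}d_jh(\sigma_j(X))-\sum_ic_ih(X_i)\Bigr).
\]
We conclude by letting $\epsilon$ tend to $0$.
\end{proof}

\subsection{The properness condition}
Condition (P) does not appear in Theorem \ref{thm:lca}, but it cannot be omitted from Theorem \ref{thm:main}, even for forward inequalities on discrete groups. Let $G$ be an infinite nonabelian group all of whose proper nontrivial subgroups have prime order $p$, as constructed by Ol'shanskii \cite{Ol}. Take $I=J=1$, let $\sigma_1$ be the identity map of $G$, and let $c_1=1$ and $d_1=1/2$. Then $\sigma_1$ is open and proper, (R) and (R$^*$) hold, and $\Lambda(\sigma)=\sqrt p$. However $\FR(\sigma)=\infty$, by \eqref{eq:sets}.

\subsection{Maps that are not homomorphisms}
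Our arguments rely on the $\sigma_j$ being homomorphisms. They do not apply to projections onto general homogeneous spaces, nor to convolution on a nonabelian group. The sharp constants in Young's inequality and its reverse on second countable groups are the subject of recent work of Wu and Yang \cite{WY}.

\end{document}
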